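\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\OLA}{\mathcal{OLA}}
\newcommand{\cO}{\mathcal O}
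\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title[Large annihilator category $\cO$ and symmetric algebras]
{Large annihilator category $\cO$ as a category of modules over a symmetric algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\fg=\fsl(\infty),\fo(\infty),\fsp(\infty)$, Penkov and Serganova proved that the large annihilator category $\OLA$ is a highest weight category and found its multiplicities. We determine the category itself. An explicit functor identifies $\OLA$ with the category of locally nilpotent modules over a symmetric algebra $\bS(\fa)$ in a stable category $\cO$ of type $A$. As a consequence, every Ext group between simple objects of $\OLA$ is a single Ext group in type $A$, and the Ext quiver can be read off in finite rank. We show that the Yoneda algebra of each block needs generators in every degree $k\geq2$, so that no block is Koszul. We also show that the categories $\OLA$ for $\fo(\infty)$ and $\fsp(\infty)$ are not equivalent.
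\end{abstract}

\maketitle

\noindent{\footnotesize 2020 AMS Subject classification: Primary 17B65, 17B55, 16S37}\\
{\footnotesize Keywords: category $\cO$, finitary Lie algebra, large annihilator condition, twisted commutative algebra, Ext quiver, Koszul category.}

\section{Introduction}

The natural representation $V$ of $\fo(\infty)$ has an invariant form, but $V\otimes V$ has no nonzero invariant vector. Hence the contraction $\bS^2(V)\to\CC$ does not split. Similar contractions exist for $\fsl(\infty)$ and $\fsp(\infty)$, and they govern the category $\mathbb T_\fg$ of tensor modules over each of these Lie algebras $\fg$. Dan-Cohen, Penkov and Serganova \cite{DPS} proved that $\mathbb T_\fg$ is Koszul, and that $\mathbb T_{\fo(\infty)}$ is equivalent to $\mathbb T_{\fsp(\infty)}$. Sam and Snowden \cite{SS} described these categories through commutative algebra. For example, $\mathbb T_{\fo(\infty)}$ is equivalent to the category of finite-length modules over $\bS(\bS^2(\CC^\infty))$ in the semisimple category of polynomial $\fgl(\infty)$-modules.

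In \cite{PS}, Penkov and Serganova enlarged $\mathbb T_\fg$ to an analogue $\OLA$ of the BGG category $\cO$. Its simple objects are the highest weight modules $L(\lambda)$, where $\lambda$ is any complex weight with finitely many nonzero coordinates. Their main results are that $\OLA$ is a highest weight category, that it satisfies a BGG reciprocity, and that the multiplicities in its standard objects are given by Kazhdan--Lusztig and Kostka numbers. Zadunaisky \cite{Z} extended these results, for $\fgl(\infty)$, to a large annihilator condition imposed on a Levi-type subalgebra. Multiplicities do not determine a category, however. To our knowledge, the descriptions of \cite{DPS} and \cite{SS} have not been extended to $\OLA$, and its Ext quiver has not been found.

Our main result is such a description. Let $\fg=\bar\fu\oplus\fs\oplus\fu$ be the triangular decomposition in which $\fs$ is generated by the Cartan subalgebra and the root spaces of the simple roots and their negatives. After a harmless passage from $\fsl(\infty)$ to $\fgl(\infty)$, the Lie algebra $\fs$ and an $\fs$-module $\fa$ are as follows:
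$$
\begin{array}{c|ccc}
\fg&\fgl(\infty)&\fo(\infty)&\fsp(\infty)\\ \hline
\fs&\fgl(\infty)\oplus\fgl(\infty)&\fgl(\infty)&\fgl(\infty)\\
\fa&\CC^\infty\boxtimes\CC^\infty&\bS^2(\CC^\infty)&\bL^2(\CC^\infty)
\end{array}
$$
Let $\cP$ be the category of weight $\fs$-modules on which the positive root vectors act locally nilpotently, and in which each vector is killed by all but finitely many columns of matrix units. Theorem~\ref{main} states that
\begin{quote}
\emph{the coinvariants $M/\bar\fu M$ carry a natural action of $\bS(\fa)$, and $M\mapsto M/\bar\fu M$ is an equivalence between $\OLA$ and the category of locally nilpotent $\bS(\fa)$-modules in $\cP$.}
\end{quote}
The module $\fa$ should not be confused with $\fu$, which is $\bL^2(\CC^\infty)$ for $\fo(\infty)$ and $\bS^2(\CC^\infty)$ for $\fsp(\infty)$. The action of $\fa$ comes from quadratic elements of $U(\fg)$. The inverse functor is also explicit, and it realizes every $L(\lambda)$ as a space of harmonic vectors.

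The theorem has three consequences which multiplicities do not detect. Let $d(\lambda)$ be half the sum of the coordinates of $\lambda$, and let $L_\fs(\lambda)$ be the simple $\fs$-module of highest weight $\lambda$. First,
$$\Ext^i_{\OLA}(L(\lambda),L(\mu))\simeq\Ext^{i-k}_{\cP}(\bL^k(\fa)\otimes L_\fs(\lambda),L_\fs(\mu)),\qquad k=d(\mu)-d(\lambda),$$
and the left side vanishes unless $k\in\{0,\dots,i\}$ (Theorem~\ref{ext}). For $i=1$ and for $i=k$ we reduce the right side to the BGG category in finite rank; we do not give a closed formula for its dimension in general. Second, the Yoneda algebra of a block of $\OLA$ is never generated in bounded degree (Theorem~\ref{nonkoszul}). Thus no block is Koszul, although both $\mathbb T_\fg$ and the classical category $\cO$ are \cite{DPS,BGS}. Third, the categories $\OLA$ for $\fo(\infty)$ and $\fsp(\infty)$ are not equivalent (Theorem~\ref{osp}).

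Several of our tools come from earlier work. The algebras $\bS(\fa)$, and the use of their Koszul complexes to compute Ext groups, are taken from \cite{SS}. The condition on columns goes back to Olshanski's work on $\fgl(\infty)$, see \cite{MO}. The category $\cP$ is assembled from the type $A$ parabolic categories of super duality, and we use their truncation functors \cite{CL,ChL}. Our Laplace operators are those of classical invariant theory \cite{H}. Proposition~\ref{extend} is modeled on the equivalences of \cite[Section 3]{PS}, and the comparison of central characters in Proposition~\ref{exact} adapts an idea from \cite[Section 4.3]{PS}. The proof of the equivalence does not use the structure theorems of \cite{PS}.

In Section 3 we extend the objects of $\cP$ to a general linear Lie algebra containing $\fg$. In Section 4 we show that taking coinvariants is exact, and that this extension is its right adjoint. Section 5 contains the equivalence, and Sections 6 and 7 contain its applications.

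\section{The Set-Up}

We work over $\CC$, and write $\bS(\cdot)$, $\bL(\cdot)$, $U(\cdot)$ for symmetric, exterior and enveloping algebras. From now on $\fg$ is $\fgl(\infty)$, $\fo(\infty)$ or $\fsp(\infty)$. We put $\eta=-1$ for $\fsp(\infty)$ and $\eta=1$ otherwise.

For $\fo(\infty)$ and $\fsp(\infty)$ let $I=\ZZ_{>0}$. For $\fgl(\infty)$ let $I=I^L\sqcup I^R$ consist of two copies of $\ZZ_{>0}$. Let $\bar I=\{\bar i\mid i\in I\}$ be another copy of $I$, and put $\hat I=I\sqcup\bar I$ and $\bar{\bar i}=i$. We denote by $|a|$ the positive integer underlying $a\in\hat I$. The subsets $I_n\subset I$ and $\hat I_n\subset\hat I$ are defined by $|a|\leq n$. Let $\mathbf V$ be the space with basis $\{e_a\}_{a\in\hat I}$ and bilinear form
$$\omega(e_a,e_b)=\theta_a\delta_{b\bar a},\qquad\text{where }\theta_i=1,\ \theta_{\bar i}=\eta\ \text{ for }i\in I.$$

For $\fgl(\infty)$ we divide $\hat I$ into two \emph{colors}, $I^L\sqcup\overline{I^R}$ and $I^R\sqcup\overline{I^L}$. They index bases of the natural module $V$ and of the conatural module $V_*$. In the other two cases there is only one color. Each color is ordered by $1\prec2\prec\dots\prec\bar2\prec\bar1$.

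Let $\hat\fg$ be the Lie algebra spanned by the matrix units $E_{ab}$ with $a,b$ of the same color. Then $\fg$ is the subalgebra of $\hat\fg$ which preserves $\omega$, and it is spanned by the elements
$$F_{ab}=E_{ab}-\theta_a\theta_bE_{\bar b\bar a}.$$
The symbols $E_{ab}$ and $F_{ab}$ are used only for $a,b$ of the same color. Sums run over the indices for which the summand is defined, and an auxiliary index always has the color required by the formula in which it occurs.

Let $\fh$ be spanned by the $F_{ii}$, and $\fn$ by the $F_{ab}$ with $a\prec b$. Then $\fb=\fh\oplus\fn$ is a perfect Borel subalgebra in the terminology of \cite{PS}. The opposite Borel subalgebra is $\bar\fb=\fh\oplus\bar\fn$. Let $\fg_n$ be spanned by the $F_{ab}$ with $|a|,|b|\leq n$, and $\fg^n$ by those with $|a|,|b|>n$. The category $\OLA$ consists of the $\fg$-modules $M$ such that
\begin{enumerate}
\item[(i)] each vector of $M$ is killed by $\fg^n$ for some $n$;
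\item[(ii)] $M$ is the sum of its weight spaces for $\fh$;
\item[(iii)] the elements of $\fn$ are locally nilpotent on $M$.
\end{enumerate}

For $\fo(\infty)$ and $\fsp(\infty)$ this is the category of \cite{PS}; the root system $B_\infty$ is reduced to $D_\infty$ in \cite[Section 3]{PS}. For $\fsl(\infty)$, condition (i) is imposed in \cite{PS} on $\fg^n\cap\fsl(\infty)$. A module satisfying it extends uniquely to a $\fgl(\infty)$-module satisfying (i). Indeed, to apply $\xi\in\fgl(\infty)$ to a vector, write $\xi=\xi'+\xi''$ with $\xi'\in\fsl(\infty)$ and $\xi''\in\fg^n$ for large $n$, and apply $\xi'$. This is an action because $\xi''$ can be chosen to commute with any given finite subset of $\fg$. Morphisms and conditions (ii), (iii) are preserved, so $\fsl(\infty)$ and $\fgl(\infty)$ have the same category $\OLA$.

For $\lambda\in\fh^*$ put $\lambda_i=\lambda(F_{ii})$, and define $\varepsilon_j$ by $(\varepsilon_j)_i=\delta_{ij}$ for $i,j\in I$. We call $\lambda$ \emph{$n$-eligible} if $\lambda_i=0$ for $|i|>n$, and \emph{eligible} if this holds for some $n$. The \emph{degree} of an eligible weight is $d(\lambda)=\frac12\sum_{i\in I}\lambda_i$. It agrees with the degree of \cite[Section 4.4]{PS}.

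Let $\bar\fu$, $\fs$, $\fu$ be spanned by the elements $F_{\bar ij}$, $F_{ij}$, $F_{i\bar j}$ respectively, with $i,j\in I$. Then $\fg=\bar\fu\oplus\fs\oplus\fu$ is a $\ZZ$-grading, so $\fu$ and $\bar\fu$ are abelian. We write $\fs_n=\fs\cap\fg_n$, $\fs^n=\fs\cap\fg^n$, and similarly for $\fu$ and $\bar\fu$. For $b,c\in I_n$ and distinct $p,q\in I\setminus I_n$ we have
\begin{equation}\label{brackets}
[F_{b\bar q},F_{\bar qp}]=F_{bp},\qquad [F_{bp},F_{p\bar c}]=F_{b\bar c}.
\end{equation}
The Lie algebra $\fs$ is a sum of copies of $\fgl(\infty)$, one for each color. On an abstract $\fs$-module we write $E_{ij}$ for the action of $F_{ij}$.

Let $\hat\fa$ be $V\otimes V_*$, $\bS^2(\mathbf V)$, $\bL^2(\mathbf V)$ for $\fg=\fgl(\infty)$, $\fo(\infty)$, $\fsp(\infty)$ respectively. For $\fgl(\infty)$, a pair $(p,q)\in\hat I^2$ is \emph{admissible} if $e_p\in V$ and $e_q\in V_*$. In the other cases all pairs are admissible. For an admissible pair let $z_{pq}$ be the image of $e_p\otimes e_q$ in $\hat\fa$. The $z_{pq}$ with $p,q\in I$ span the $\fs$-module $\fa$ of the Introduction.

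A tuple $\bq\in I^{2k}$ is \emph{admissible} if all pairs $(q_{2r-1},q_{2r})$ are. It is \emph{$n$-generic} if, in addition, its entries are distinct and lie outside $I_n$. For admissible $\bb,\bq$ put
\begin{gather*}
e_\bq=e_{q_1}\otimes\dots\otimes e_{q_{2k}},\qquad E_{\bb\bq}=E_{b_1q_1}\cdots E_{b_{2k}q_{2k}},\\
z_\bq=z_{q_1q_2}\cdots z_{q_{2k-1}q_{2k}}\in\bS^k(\fa).
\end{gather*}
The tensors $e_\bq$ span an $\fs$-module $T_k$, which has $\fa^{\otimes k}$ and $\bS^k(\fa)$ as quotients.

For a vector $x$ in a $\hat\fg$-module or an $\fs$-module, set
$$J(x)=\{b\mid E_{ab}x\neq0\text{ for some }a\}.$$
We call $x$ \emph{smooth} if $J(x)$ is finite, and we call a module smooth if all its vectors are. The commutation relations give
\begin{equation}\label{basic}
J(E_{ab}x)\subset J(x)\cup\{a\},\qquad E_{aq}E_{qb}x=E_{ab}x\quad\text{for }q\notin J(x).
\end{equation}

\begin{lemma}\label{smooth}
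(a) Let $x$ be a smooth vector in a $\hat\fg$-module and let $c\in\hat I$. If $F_{qc}x=0$ for all $q\in I$ with $|q|$ large, then $c\notin J(x)$. In particular, $\fg^nx=0$ if and only if $J(x)\subset\hat I_n$.

(b) Let $X$ be an $\fs$-module and let $\varphi\in\Hom_\CC(T_k,X)$ be smooth. If the entries of $\bq$ are distinct, lie outside $J(\varphi)$ and do not occur in $\bb$, then $\varphi(e_\bb)=E_{\bb\bq}\varphi(e_\bq)$. In particular, for any $n$, the map $\varphi$ is determined by its values at $n$-generic tuples.
\end{lemma}
\begin{proof}
(a) If $q,\bar q\notin J(x)$, then $E_{qc}x=F_{qc}x$ and $E_{ac}x=E_{aq}E_{qc}x$.

(b) The map $\varphi$ commutes with each $E_{b_rq_r}$, and $E_{\bb\bq}e_\bq=e_\bb$.
\end{proof}

\section{The category $\cP$}

Let $\cP$ be the category of smooth $\fh$-semisimple $\fs$-modules on which each $E_{ij}$ with $i\prec j$ is locally nilpotent. It is closed under subquotients, direct sums and tensor products. All weights of its objects are eligible. The roots of $\fs$ have degree zero, so $\cP$ is the product of the subcategories $\cP^d$, $d\in\CC$, of modules with all weights of degree $d$. The largest submodule in $\cP$ of an injective $\fs$-module is injective in $\cP$, so $\cP$ has enough injectives.

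\subsection{Truncation and simple modules}
An $\fs^n$-module is \emph{polynomial} if it is a direct sum of direct summands of tensor powers of the span of $\{e_i\mid i\in I\setminus I_n\}$. Such modules are semisimple. Let $\cP_n\subset\cP$ consist of the modules which are polynomial over $\fs^n$.

For $X\in\cP_n$ and $N\geq n$, let $X^{(N)}$ be the sum of the weight spaces of $X$ with $N$-eligible weights. This is an $\fs_N$-module. Truncation $X\mapsto X^{(N)}$ is exact and respects tensor products. The weights of $X$ have nonnegative integer coordinates outside $I_n$, so $X^{(N)}$ is killed by all $E_{ij}$ with $|j|>N$. By the PBW theorem,
\begin{equation}\label{trunc}
(U(\fs)K)^{(N)}=K\quad\text{for every $\fs_N$-submodule }K\subset X^{(N)}.
\end{equation}
We write $\cO_N$ for the BGG category of $\fs_N$. The simple modules of highest weight $\lambda$ over $\fs_N$, $\fs$ and $\fg$ are denoted by $L_N(\lambda)$, $L_\fs(\lambda)$ and $L(\lambda)$.

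\begin{lemma}\label{simples}
A finitely generated object of $\cP$ has finite length and lies in some $\cP_n$. The simple objects of $\cP$ are the modules $L_\fs(\lambda)$ with $\lambda$ eligible. If $\lambda$ is $n$-eligible, then $L_\fs(\lambda)\in\cP_n$ and $L_\fs(\lambda)^{(N)}=L_N(\lambda)$ for $N\geq n$.
\end{lemma}
\begin{proof}
Let $X\in\cP$ be generated by a weight vector $x\neq0$ with $J(x)\subset I_n$. By \eqref{basic}, the space $K=U(\fs_n)x$ is killed by the $E_{ij}$ with $|j|>n$. Hence $X$ is a quotient, over $\fs^n$, of $\bS(\langle E_{ij}\mid |j|\leq n<|i|\rangle)\otimes K$. By the Cauchy formula, $X\in\cP_n$, and its Schur constituents have at most $n$ rows in each color. Therefore truncation at $N=2n$ kills no nonzero subquotient of $X$. Since $X^{(2n)}=U(\fs_{2n})x$ lies in $\cO_{2n}$, the module $X$ has finite length.

The space $K$ contains a highest weight vector for $\fs_n$, and this is a highest weight vector for $\fs$. So every simple object is some $L_\fs(\lambda)$. Conversely, an $n$-eligible $\lambda$ is a character of $(\fb\cap\fs)+\fs^n$. The module induced from it lies in $\cP$ and is generated by a vector $x$ with $J(x)\subset I_n$. Thus its quotient $L_\fs(\lambda)$ lies in $\cP_n$. The truncations of $L_\fs(\lambda)$ are simple by \eqref{trunc}.
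\end{proof}

\subsection{Extension to $\hat\fg$}
Let $\hat\cP$ be the category of smooth $\hat\fg$-modules $Y$ such that the diagonal matrices act semisimply, the $E_{ab}$ with $a\prec b$ are locally nilpotent, and the eigenvalues of $E_{\bar i\bar i}$, $i\in I$, lie in $\ZZ_{\geq0}$. The eigenspaces of $\sum_{i\in I}E_{\bar i\bar i}$ form a grading $Y=\bigoplus_{k\geq0}Y_k$. The space $Y_0$ is killed by all $E_{a\bar i}$ with $i\in I$, and it is an object of $\cP$.

Each $Y\in\hat\cP$ restricts to an object of $\OLA$. For (iii), note that by the PBW theorem each vector generates a finite-dimensional module over the span of the $E_{ab}$ with $a\prec b$ and $a,b\in\hat I_N$.

Let $y\in Y_k$, and choose in each color an index $q\in I$ with $q,\bar q\notin J(y)$. By \eqref{basic},
\begin{equation}\label{euler}
ky=\sum_{b\in I}E_{\bar bq}E_{q\bar b}\,y=\sum_{b\in I}E_{\bar bq}F_{q\bar b}\,y.
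\end{equation}
Hence $Y_0$ generates $Y$ over $\hat\fg$, and $Y^\fu=Y_0$. Since $\fu$ lowers the grading, every nonzero $\fg$-submodule of $Y$ meets $Y_0$.

\begin{proposition}\label{extend}
The functor $Y\mapsto Y_0$ is an equivalence $\hat\cP\to\cP$.
\end{proposition}
\begin{proof}
The functor is exact and faithful by the above. Given $f:Y_0\to Y_0'$, let $\Gamma\subset Y\oplus Y'$ be the submodule generated by the graph of $f$. By the PBW theorem, $\Gamma_0$ is this graph. So the projection $\Gamma\to Y$ is an isomorphism, and $\Gamma$ is the graph of an extension of $f$. Thus the functor is full.

It remains to show that each $X\in\cP$ is in the essential image. The functor commutes with direct limits, so by Lemma~\ref{simples} we may assume $X\in\cP_n$. Choose a color-preserving bijection $\beta:\hat I\to I$ which is the identity on $I_n$. Let $Y$ be the space $X$, with $E_{ab}$ acting as $E_{\beta(a)\beta(b)}$. Then $Y\in\hat\cP$, and $Y_0$ is the sum of the weight spaces of $X$ whose weights vanish outside $\beta(I)$.

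The action of $\fs^n$ on $X$ integrates to the finitary general linear groups, and the map $\fs\otimes X\to X$ is equivariant for these groups. So the color-preserving finitary permutations $\sigma$ of $I\setminus I_n$ act on $X$, with $\sigma E_{ij}\sigma^{-1}=E_{\sigma(i)\sigma(j)}$. For $x\in X$ put $\tau(x)=\sigma x$, where $\sigma$ agrees with $\beta$ on a sufficiently large finite subset of $I\setminus I_n$. This is a well-defined linear bijection $X\to Y_0$: the assertion is clear for tensor powers, and it passes to direct sums and summands. Since $\tau E_{ij}=E_{\beta(i)\beta(j)}\tau$, the map $\tau$ is an isomorphism in $\cP$.
\end{proof}

We denote the inverse equivalence by $X\mapsto\hat X$, and the projection onto $\hat X_0=X$ by $\pr$. For $i\in I$ and any $a$ we have $\pr\circ E_{\bar ia}=0$. In particular, $\pr$ is a map of $(\fs\oplus\bar\fu)$-modules, where $\bar\fu$ acts by zero on $X$.

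\section{$\OLA$: the functor of coinvariants}

For $M\in\OLA$ put $G(M)=M/\bar\fu M$. The class of $m\in M$ in $G(M)$ is denoted by $[m]$.

\subsection{Exactness}
\begin{lemma}\label{first}
Let $M\in\OLA$.

(a) Each $m\in M$ is killed by $\bS^k(\fu)$ for large $k$.

(b) The $\fs$-modules $G(M)$ and $M^\fu$ lie in $\cP$.

(c) If $M\neq0$, then $M$ contains a $\fb$-highest weight vector.
\end{lemma}
\begin{proof}
Suppose that $\fg^nm=0$. Write $\fu=\fu_n\oplus\fr\oplus\fu^n$, where $\fr$ is spanned by the $F_{q\bar b}$ with $|b|\leq n<|q|$. The annihilator of $m$ in $\bS^k(\fu)$ is $\fs^n$-stable and contains $\bS^{k-1}(\fu)\fu^n$. For large $k$ it contains $\bS^k(\fu_{2n})$, by (iii). By the Cauchy formula, the $\fs^n$-module $\bS^k(\fu_n\oplus\fr)$ is generated by its intersection with $\bS^k(\fu_{2n})$. This proves (a).

In (b) only smoothness needs proof. Let $b,p\in I$ with $|p|>n$. If $|b|>n$, then $F_{bp}m=0$. If $|b|\leq n$, then \eqref{brackets} gives $F_{bp}m=-F_{\bar qp}F_{b\bar q}m$. This vector lies in $\bar\fu M$, and it vanishes if $m\in M^\fu$.

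If $M\ne0$, then $M^\fu\neq0$ by (a). So (c) follows from (b) and Lemma~\ref{simples}.
\end{proof}

We need the theorem of Casselman and Osborne \cite{CO} in its homological form. If a $\fg_N$-module $L$ has central character $\chi$, then the center of $U(\fg_N)$, mapped to the center of $U(\fs_N)$ by the Harish-Chandra projection, acts on $H_j(\bar\fu_N,L)$ by $\chi$. In particular, if an $\fs_N$-module of highest weight $\mu$ is a subquotient of $H_j(\bar\fu_N,L)$, then $\chi$ is the central character of the Verma $\fg_N$-module of highest weight $\mu$.

\begin{proposition}\label{exact}
The functor $G:\OLA\to\cP$ is exact and faithful.
\end{proposition}
\begin{proof}
Call an $\fs$-module \emph{negligible} if it has no nonzero subquotient in $\cP$. This property is preserved by subquotients, extensions and direct limits. We claim that $H_1(\bar\fu,M)$ is negligible for all $M\in\OLA$.

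Assume first that $M$ is generated by a highest weight vector $v$ of weight $\lambda$. Then
$$H_1(\bar\fu,M)=\varinjlim H_1(\bar\fu_N,U(\fg_N)v).$$
If this module is not negligible, it has a subquotient $L_\fs(\mu)$ with $\mu$ eligible. A lift of the highest weight vector of $L_\fs(\mu)$ comes from the $N$-th term of the limit for all large $N$. By the theorem of Casselman and Osborne, the Casimir element of $\fg_N$ then takes the same value at $\lambda$ and at $\mu$ for all large $N$. Up to normalization, its value at $\lambda$ is
$$\sum_{i\in I_N}\lambda_i(\lambda_i+2N-2|i|+c),$$
where $c=1,0,2$ for $\fgl(\infty),\fo(\infty),\fsp(\infty)$ respectively. Comparing the coefficients of $N$, we get $d(\lambda)=d(\mu)$. But $\mu$ is a weight of $\bar\fu\otimes M$, so $d(\lambda)-d(\mu)$ is a positive integer. This is a contradiction.

For arbitrary $M$, Zorn's lemma gives a submodule $M'$ which is maximal among those with $H_1(\bar\fu,M')$ negligible. If $M'\neq M$, then $M/M'$ has a highest weight submodule by Lemma~\ref{first}(c). By the long exact sequence of homology, its preimage in $M$ contradicts maximality. The claim follows.

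Now let $0\to M'\to M\to M''\to0$ be exact in $\OLA$. The connecting map $H_1(\bar\fu,M'')\to G(M')$ has negligible source, and its target lies in $\cP$. So it is zero, and $G$ is exact. A highest weight module has nonzero coinvariants. By exactness and Lemma~\ref{first}(c), $G$ kills no nonzero object, and is therefore faithful.
\end{proof}

\subsection{The right adjoint}
\begin{proposition}\label{adjoint}
For $M\in\OLA$ and $X\in\cP$, composition with $\pr$ is a bijection
$$\Hom_\fg(M,\hat X)\to\Hom_\fs(G(M),X).$$
\end{proposition}
\begin{proof}
Inside $\Coind_{\fs\oplus\bar\fu}^\fg X=\Hom_\CC(\bS(\fu),X)$ consider the graded $\fg$-submodule
$$R=\bigoplus_{k\geq0}R_k,\qquad R_k=\Hom_\CC(\bS^k(\fu),X).$$
We have $R^\fu=R_0=X$. By Frobenius reciprocity and Lemma~\ref{first}(a), $\Hom_\fg(M,R)=\Hom_\fs(G(M),X)$. The projection $\pr$ induces a graded map $\hat X\to R$. It is the identity in degree zero, hence injective, and we regard it as an inclusion. The subalgebras $\fg^n$ are graded. So it suffices to prove that every $\varphi\in R_k$ with $\fg^n\varphi=0$ lies in $\hat X_k$.

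We use induction on $k$, for all $n$ at once. The case $k=0$ is clear. Let $k>0$. For $b\in I_n$ and $q\in I\setminus I_n$ put $y_{qb}=F_{q\bar b}\varphi$. This vector is killed by $\fg^{|q|}$, so it lies in $\hat X_{k-1}$. If $c\notin\hat I_n\cup\{q\}$ and $q'\in I$ has $|q'|$ large, then $F_{q'c}$ kills $\varphi$ and commutes with $F_{q\bar b}$. Lemma~\ref{smooth}(a) gives
\begin{equation}\label{suppy}
J(y_{qb})\subset\hat I_n\cup\{q\}.
\end{equation}
For another index $q'\in I\setminus I_n$ we have $[F_{q'q},F_{q\bar b}]=F_{q'\bar b}$, whence $y_{q'b}=F_{q'q}y_{qb}=E_{q'q}y_{qb}$. By \eqref{basic}, the vector $x_b=E_{\bar bq}y_{qb}$ does not depend on $q$. Since $J(x_b)\subset\hat I_n\cup\{q\}$ for every $q$, we get $J(x_b)\subset\hat I_n$. Put
$$x=\frac1k\sum_{b\in I_n}x_b\in\hat X_k.$$

Let $c\in I_n$ and $p\in I\setminus I_n$, and write each $x_b$ using an index $q\neq p$. By \eqref{suppy} and the commutativity of $\fu$,
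$$E_{p\bar c}y_{qb}=F_{p\bar c}F_{q\bar b}\varphi=E_{q\bar b}y_{pc}.$$
Applying \eqref{euler} to $y_{pc}$, we find
$$kF_{p\bar c}x=\sum_{b\in I_n}E_{p\bar c}E_{\bar bq}y_{qb}
=E_{pq}y_{qc}+\sum_{b\in I_n}E_{\bar bq}E_{q\bar b}y_{pc}=y_{pc}+(k-1)y_{pc}.$$
Thus $\varphi-x$ is killed by all these elements $F_{p\bar c}$, as well as by $\fg^n$. By \eqref{brackets} it is killed by $\fu$. Since $k>0$, we conclude that $\varphi=x$.
\end{proof}

Let $\iota:M\to\widehat{G(M)}$ be the $\fg$-homomorphism with $\pr\iota(m)=[m]$. Its kernel has zero image in $G(M)$. So $\iota$ is injective by Proposition~\ref{exact}.

\section{$\OLA$ as a category of $\bS(\fa)$-modules}

Let $\cP_\fa$ be the category of objects $Z\in\cP$ with an $\fs$-equivariant action of $\bS(\fa)$, such that each vector is killed by $\bS^k(\fa)$ for large $k$.

\subsection{The action of $\fa$ on coinvariants}
Let $Y\in\hat\cP$. The element
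\begin{equation}\label{normal}
E_{pb}E_{qc}-\delta_{bq}E_{pc}=E_{qc}E_{pb}-\delta_{cp}E_{qb}
\end{equation}
kills $y\in Y$ unless $b,c\in J(y)$. So for each admissible pair $(p,q)\in\hat I^2$ we can define an operator on $Y$ by
$$\Delta_{pq}=\sum_{b}\theta_b(E_{pb}E_{q\bar b}-\delta_{bq}E_{p\bar b}).$$
For $\fgl(\infty)$ the terms with a Kronecker symbol are absent. In the other cases $\Delta_{qp}=\eta\Delta_{pq}$, by \eqref{normal}.

The Casimir tensor $e_p\otimes y\mapsto\sum_be_b\otimes E_{pb}y$ commutes with $\hat\fg$. Hence so does the map
$$e_p\otimes e_q\otimes y\mapsto\sum_{b,c}e_b\otimes e_c\otimes(E_{pb}E_{qc}-\delta_{bq}E_{pc})y.$$
Contracting with $\omega$, we see that $z_{pq}\otimes y\mapsto\Delta_{pq}y$ is a $\fg$-homomorphism $\hat\fa\otimes Y\to Y$.

For an $n$-generic pair $(p,q)$ put
$$\Delta^n_{pq}=\sum_{b\in\hat I_n}\theta_bE_{pb}E_{q\bar b}\in U(\hat\fg),\qquad
D^n_{pq}=\sum_{b\in\hat I_n}\theta_bF_{pb}F_{q\bar b}\in U(\fg).$$
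The elements $\Delta^n_{pq}$ commute with each other and map $Y_k$ to $Y_{k-1}$. For an $n$-generic tuple $\bq$ we write $\Delta_\bq=\Delta_{q_1q_2}\cdots\Delta_{q_{2k-1}q_{2k}}$, and we define $\Delta^n_\bq$ and $D^n_\bq$ in the same way. Then
\begin{equation}\label{three}
\Delta_\bq y=\Delta_\bq^ny=D^n_\bq y\qquad\text{if }J(y)\subset\hat I_n.
\end{equation}
Indeed, apply the factors one at a time. By \eqref{basic}, each intermediate vector $y'$ has $J(y')$ contained in the union of $\hat I_n$ and the entries of $\bq$. So $b,\bar b\in J(y')$ forces $b\in\hat I_n$, which gives the first equality. Also $\bar q_r\notin J(y')$, so $F_{q_rb}y'=E_{q_rb}y'$, which gives the second.

\begin{proposition}\label{action}
For $M\in\OLA$ there is a unique structure of an object of $\cP_\fa$ on $G(M)$ such that
\begin{equation}\label{formula}
z_\bq[m]=[D^n_\bq m]\qquad\text{whenever $\fg^nm=0$ and $\bq$ is $n$-generic.}
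\end{equation}
This structure is functorial in $M$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{smooth}(b). For existence, consider the map of $(\fs\oplus\bar\fu)$-modules
$$\hat\fa\otimes M\to G(M),\qquad z_{pq}\otimes m\mapsto\pr\Delta_{pq}\iota(m).$$
By \eqref{normal}, it vanishes when $p$ or $q$ lies in $\bar I$. The quotient of $\hat\fa$ by the span of these $z_{pq}$ is $\fa$, with the zero action of $\bar\fu$. We obtain a functorial $\fs$-homomorphism $\fa\otimes G(M)\to G(M)$, given by
\begin{equation}\label{defaction}
z_{pq}[m]=\pr\Delta_{pq}\iota(m).
\end{equation}

If $\fg^nm=0$, then $J(\iota(m))\subset\hat I_n$ by Lemma~\ref{smooth}(a). The map $\iota$ commutes with $U(\fg)$. So \eqref{three} and induction on $k$ give, for $n$-generic $\bq$,
$$z_{q_1q_2}(\cdots(z_{q_{2k-1}q_{2k}}[m]))=[D^n_\bq m]=\pr\Delta^n_\bq\iota(m).$$
The right side does not depend on the order of the $k$ pairs, and it vanishes for large $k$. Now apply Lemma~\ref{smooth}(b) to the smooth element of $\Hom_\CC(\fa^{\otimes k},G(M))$ given by acting on $[m]$. It shows that the operators from $\fa$ commute, and that $\bS^k(\fa)[m]=0$ for large $k$.
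\end{proof}

We denote the resulting functor by $\Theta:\OLA\to\cP_\fa$.

\subsection{Cofree objects}
For a polynomial $\fs$-module $T$ and $X\in\cP$, let $H(T,X)$ be the largest submodule of $\Hom_\CC(T,X)$ which lies in $\cP$. Thus
\begin{equation}\label{inner}
\Hom_\fs(Z,H(T,X))=\Hom_\fs(T\otimes Z,X)\qquad\text{for }Z\in\cP.
\end{equation}
Put $C(X)=\bigoplus_{k\geq0}H(\bS^k(\fa),X)$, and let $z\in\fa$ act by $(z\varphi)(\alpha)=\varphi(z\alpha)$. Then $C(X)\in\cP_\fa$, and
\begin{equation}\label{cofree}
\Hom_{\cP_\fa}(Z,C(X))=\Hom_\fs(Z,X)\qquad\text{for }Z\in\cP_\fa.
\end{equation}
Here $f:Z\to X$ corresponds to the map which sends $x$ to $\alpha\mapsto f(\alpha x)$. In particular, $\pr$ defines a morphism $\gamma:\Theta(\hat X)\to C(X)$.

\begin{proposition}\label{key}
For every $X\in\cP$, the morphism $\gamma$ is an isomorphism.
\end{proposition}
\begin{proof}
The grading of $\hat X$ induces a grading of $G(\hat X)$. If $J(y)\subset\hat I_n$ and $\bq$ is $n$-generic, then \eqref{three} and \eqref{formula} give
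$$\gamma[y](z_\bq)=\pr\Delta^n_\bq y.$$
By Lemma~\ref{smooth}(b), it follows that $\gamma$ maps $G(\hat X)_k$ to $H(\bS^k(\fa),X)$. We fix $k$ and compute this map.

Let $T_{k*}$ be the restricted dual of $T_k$, with dual basis $e_\bb^*$. Define
$$\pi:T_{k*}\otimes X\to G(\hat X)_k,\qquad
\pi(e^*_\bb\otimes x)=[E_{\bar b_1b_2}\cdots E_{\bar b_{2k-1}b_{2k}}x].$$
This is an $\fs$-homomorphism, since $[F_{ij},E_{\bar bc}]=-\delta_{ib}E_{\bar jc}-\delta_{ic}E_{\bar bj}$. The elements $E_{\bar bc}$ with $b,c\in I$ commute, they generate $\hat X$ from $X$, and $E_{\bar bc}-\eta E_{\bar cb}\in\bar\fu$. Hence $\pi$ is surjective.

Let $B$ be the group acting on admissible tuples by permuting the $k$ pairs and, unless $\fg=\fgl(\infty)$, by reversing some of them. Put $\chi(\sigma)=\eta^l$ if $\sigma\in B$ reverses $l$ pairs. Then
$$z_{\sigma\bq}=\chi(\sigma)z_\bq,\qquad \pi(e^*_{\sigma\bb}\otimes x)=\chi(\sigma)\pi(e^*_\bb\otimes x).$$
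If $I_n$ contains $J(x)$ and the entries of $\bb$, and $\bq$ is $n$-generic, then
\begin{equation}\label{wick}
\gamma\pi(e^*_\bb\otimes x)(z_\bq)=\sum_{\sigma\in B}\chi(\sigma)E_{\sigma\bq,\bb}\,x.
\end{equation}
To see this, expand $\Delta^n_\bq$ using
$$\Delta^n_{pq}=\sum_{i\in I_n}E_{pi}E_{q\bar i}+\eta\sum_{i\in I_n}E_{qi}E_{p\bar i},$$
and move the $k$ factors $E_{q_r\bar i}$ of each term to the right. They kill $x$. Moreover $[E_{q_r\bar i},E_{\bar bc}]=\delta_{ib}E_{q_rc}$, and this commutator commutes with all the other factors. So the surviving terms correspond to the ways of matching the pairs of $\bq$ with the pairs of $\bb$, that is, to the elements of $B$.

We now prove surjectivity. Let $\varphi\in H(\bS^k(\fa),X)$. Choose an admissible $\bp$ with distinct entries outside $J(\varphi)$, and put $x=\varphi(z_\bp)$. For large $n$ and $n$-generic $\bq$, Lemma~\ref{smooth}(b) gives $E_{\sigma\bq,\bp}\,x=\varphi(z_{\sigma\bq})=\chi(\sigma)\varphi(z_\bq)$. By \eqref{wick} and the same lemma, $\gamma\pi(e_\bp^*\otimes x)=|B|\varphi$.

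For injectivity we first show that
\begin{equation}\label{move}
\pi(e^*_\bb\otimes x)=\pi(e^*_\bq\otimes E_{\bq\bb}x),
\end{equation}
provided that $q_1,q_2,\dots$ are chosen successively, each outside a finite set. Let $\xi(c)$ be a tensor $e^*_{\mathbf c}\otimes x'$ in which one entry $c$ of $\mathbf c$ varies and the rest is fixed. Take distinct indices $p$ and $q$ outside $J(x')$ and different from the fixed entries. Then $\xi(q)=-E_{pq}\xi(p)$. The vector $\pi\xi(p)$ is smooth by Lemma~\ref{first}(b), so $\pi\xi(q)=0$ for all but finitely many $q$. For such $q$ and any $b$,
$$0=E_{qb}\pi\xi(q)=-\pi\xi(b)+\pi\big((1\otimes E_{qb})\xi(q)\big).$$
Applying this to each entry in turn proves \eqref{move}.

Let $w\in G(\hat X)_k$. Averaging over $B$, we can write $w=\sum_\bb\pi(e_\bb^*\otimes x_\bb)$, where the sum is finite and $x_{\sigma\bb}=\chi(\sigma)x_\bb$. Choose $\bq$ so that \eqref{wick} and \eqref{move} hold for all nonzero terms. Then $\gamma(w)(z_\bq)=|B|\sum_\bb E_{\bq\bb}x_\bb$, and therefore
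$$|B|\,w=\pi\big(e^*_\bq\otimes\gamma(w)(z_\bq)\big).$$
So $\gamma(w)=0$ implies $w=0$.
\end{proof}

\subsection{The equivalence}
Let $Z\in\cP_\fa$. The degree zero part of $\hat\fa\otimes\hat Z\in\hat\cP$ is $\fa\otimes Z$. By Proposition~\ref{extend}, the action of $\fa$ extends uniquely to a $\hat\fg$-homomorphism $\hat\fa\otimes\hat Z\to\hat Z$. So we can define a $\fg$-submodule of $\hat Z$ by
$$\Psi(Z)=\{y\in\hat Z\mid\Delta_{pq}y=z_{pq}y\ \text{ for all admissible }(p,q)\in\hat I^2\}.$$

\begin{theorem}\label{main}
The functor $\Theta:\OLA\to\cP_\fa$ is an equivalence of categories, with quasi-inverse $\Psi$.
\end{theorem}
\begin{proof}
The first assertion follows by the usual argument for comonadicity. For $M\in\OLA$ and $X\in\cP$, Proposition~\ref{key} and \eqref{cofree} give maps
$$\Hom_\fg(M,\hat X)\xrightarrow{\ \Theta\ }\Hom_{\cP_\fa}(\Theta(M),\Theta(\hat X))\simeq\Hom_\fs(G(M),X).$$
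Their composition is the bijection of Proposition~\ref{adjoint}, so the first map is bijective. Since $\iota$ is injective, every $M'\in\OLA$ is the kernel of a $\fg$-homomorphism $\hat X\to\hat X'$ with $X,X'\in\cP$. As $\Theta$ is exact, it is fully faithful.

Every $Z\in\cP_\fa$ embeds in $C(Z)$. Hence it is the kernel of a morphism $C(X)\to C(X')$. By Proposition~\ref{key} and fullness, this morphism is identified with $\Theta(f)$ for some $f:\hat X\to\hat X'$. Then $Z\simeq\Theta(\ker f)$. So $\Theta$ is an equivalence.

It remains to show that $\iota(M)=\Psi(Z)$ for $Z=\Theta(M)$. Consider the two $\fg$-homomorphisms $\hat\fa\otimes M\to\hat Z$ which send $z_{pq}\otimes m$ to $\Delta_{pq}\iota(m)$ and to $z_{pq}\iota(m)$. By \eqref{defaction} they agree after composition with $\pr$. By Proposition~\ref{adjoint} they are equal, so $\iota(M)\subset\Psi(Z)$.

Conversely, let $y\in\Psi(Z)$ with $J(y)\subset\hat I_n$, and let $(p,q)$ be $n$-generic. Then $\pr D^n_{pq}y=\pr\Delta_{pq}y=z_{pq}\pr y$. By Lemma~\ref{smooth}(b), $\pr$ induces a morphism $\Theta(\Psi(Z))\to Z$ in $\cP_\fa$. It equals $\Theta(f)$ for some $f:\Psi(Z)\to M$. The map $\iota f$ and the inclusion $\Psi(Z)\subset\hat Z$ agree after composition with $\pr$, so they are equal. Thus $\Psi(Z)\subset\iota(M)$.
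\end{proof}

The $\fa$-invariants of a nonzero object of $\cP_\fa$ form a nonzero subobject. So every nonzero object of $\cP_\fa$ has a simple subobject, and the simple objects are the $L_\fs(\lambda)$ with the zero action of $\fa$. By Lemma~\ref{first}(c), the corresponding simple objects of $\OLA$ are the $L(\lambda)$. This extends Weyl's construction by traceless tensors to all eligible highest weights.

\begin{corollary}
For every eligible $\lambda$, the module $L(\lambda)$ is the common kernel of the operators $\Delta_{pq}$ on $\widehat{L_\fs(\lambda)}$.\qed
\end{corollary}

We next locate the objects studied in \cite{PS}. The standard object $W(\lambda)$ is the largest submodule in $\OLA$ of $\Coind^\fg_{\bar\fb}\CC_\lambda$. Let $\nabla(\lambda)$ be the largest submodule in $\cP$ of $\Coind^\fs_{\bar\fb\cap\fs}\CC_\lambda$. Let $\OLA^d$ consist of the objects all of whose simple subquotients $L(\nu)$ have $d(\nu)=d$.

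\begin{corollary}\label{standard}
(a) The functor $G$ restricts to an equivalence $\OLA^d\to\cP^d$.

(b) We have $W(\lambda)\simeq\widehat{\nabla(\lambda)}$ and $\Theta(W(\lambda))\simeq\bigoplus_{k\geq0}H(\bS^k(\fa),\nabla(\lambda))$.

(c) If $X$ is the injective hull of $L_\fs(\lambda)$ in $\cP$, then $\hat X$ is the injective hull of $L(\lambda)$ in $\OLA$.
\end{corollary}
\begin{proof}
(a) By exactness, $M\in\OLA^d$ if and only if $G(M)\in\cP^d$. The weights of $\fa$ have degree one, so $\fa$ can only act by zero on an object of $\cP^d$.

(b) By Proposition~\ref{adjoint}, both $W(\lambda)$ and $\widehat{\nabla(\lambda)}$ represent the functor
$$M\mapsto\Hom_{\bar\fb}(M,\CC_\lambda)=\Hom_{\bar\fb\cap\fs}(G(M),\CC_\lambda).$$
The second isomorphism is Proposition~\ref{key}.

(c) By Propositions~\ref{exact} and \ref{adjoint}, the module $\hat X$ is injective with socle $L(\lambda)$.
\end{proof}

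The weight multiplicities of $\bS(\fa)$ are exactly the sums of Kostka numbers which appear in the formulas for $[W(\lambda):L(\nu)]$ in \cite[Section 5.3]{PS}. Part (b) identifies the module behind those formulas. Its summands are the layers of the canonical filtration of \cite[Section 4.4]{PS}, and multiplication in $\bS(\fa)$ specifies how the layers are glued.

\section{Extensions of simple objects of $\OLA$}

\subsection{Reduction to type $A$}
\begin{theorem}\label{ext}
Let $\lambda,\mu$ be eligible, and put $k=d(\mu)-d(\lambda)$. If $k\in\{0,1,\dots,i\}$, then
$$\Ext^i_{\OLA}(L(\lambda),L(\mu))\simeq\Ext^{i-k}_\cP(\bL^k(\fa)\otimes L_\fs(\lambda),L_\fs(\mu)).$$
Otherwise $\Ext^i_{\OLA}(L(\lambda),L(\mu))=0$.
\end{theorem}
\begin{proof}
For $Y\in\cP$ put
$$K^j(Y)=\bigoplus_{l\geq0}H(\bS^l(\fa)\otimes\bL^j(\fa),Y)=C(H(\bL^j(\fa),Y)).$$
In each total degree, the Koszul resolution $\bS(\fa)\otimes\bL^\bullet(\fa)\to\CC$ is an exact complex of polynomial $\fs$-modules, and hence splits. Applying $H(\cdot,Y)$, we get a functorial resolution $Y\to K^\bullet(Y)$ in $\cP_\fa$, where $\fa$ acts by zero on $Y$. By \eqref{inner} and \eqref{cofree},
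$$\Hom_{\cP_\fa}(Z,K^j(Y))=\Hom_\fs(\bL^j(\fa)\otimes Z,Y).$$
So $K^j(Y)$ is injective if $Y$ is. The differential on the right side is induced by the action of $\fa$ on $Z$.

Take an injective resolution $L_\fs(\mu)\to Y^\bullet$ in $\cP$. The total complex of $K^\bullet(Y^\bullet)$ is an injective resolution of $L_\fs(\mu)$ in $\cP_\fa$. After applying $\Hom_{\cP_\fa}(L_\fs(\lambda),\cdot)$, the Koszul differential becomes zero. By Theorem~\ref{main},
$$\Ext^i_{\OLA}(L(\lambda),L(\mu))\simeq\bigoplus_{j=0}^i\Ext_\cP^{i-j}(\bL^j(\fa)\otimes L_\fs(\lambda),L_\fs(\mu)).$$
Since $\bL^j(\fa)\otimes L_\fs(\lambda)\in\cP^{d(\lambda)+j}$, only the summand with $j=k$ can be nonzero.
\end{proof}

\subsection{The Ext quiver}
\begin{lemma}\label{finite}
Let $\lambda,\mu$ be eligible, and let $T$ be a polynomial $\fs$-module of finite length. For large $N$, truncation induces isomorphisms
\begin{align*}
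\Hom_\fs(T\otimes L_\fs(\lambda),L_\fs(\mu))&\simeq\Hom_{\fs_N}(T^{(N)}\otimes L_N(\lambda),L_N(\mu)),\\
\Ext^1_\cP(L_\fs(\lambda),L_\fs(\mu))&\simeq\Ext^1_{\cO_N}(L_N(\lambda),L_N(\mu)).
\end{align*}
\end{lemma}
\begin{proof}
Let $\lambda,\mu$ be $n$-eligible, let $v\in L_\fs(\lambda)$ be a highest weight vector, and put $X=T\otimes L_\fs(\lambda)$. The module $X$ is generated by $T\otimes v$. Also $\fs^nv=0$, and $T$ is finitely generated over $\fs^n$. So $X^{(N)}$ generates $X$ for large $N$, and the first map is injective. Given $f:X^{(N)}\to L_N(\mu)$, let $\Gamma\subset X\oplus L_\fs(\mu)$ be generated by the graph of $f$. It projects onto $X$. By \eqref{trunc} it does not contain $L_\fs(\mu)$, so $\Gamma\cap L_\fs(\mu)=0$. Thus $\Gamma$ is the graph of an extension of $f$.

Denote the two sides of the second formula by $\cE_\infty$ and $\cE_N$. The weights of any extension in question have nonnegative integer coordinates outside $I_n$, so truncation and \eqref{trunc} apply to it. We get maps $\cE_{N'}\to\cE_N$ for $n\leq N\leq N'\leq\infty$. They are injective, because by \eqref{trunc} a complement to the simple submodule in the truncation generates a complement in the extension itself. The spaces $\cE_N$ with $N<\infty$ are finite dimensional. Hence $\cE_{N+1}\to\cE_N$ is bijective for large $N$. An extension over $\fs_N$ then lifts successively to all higher ranks, and the union of the lifts is an extension in $\cP$.
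\end{proof}

It was shown in \cite[Section 4.4]{PS} that $\Ext^1_{\OLA}(L(\lambda),L(\mu))\neq0$ forces $d(\mu)-d(\lambda)\in\ZZ_{\geq0}$. Theorem~\ref{ext} and Lemma~\ref{finite} give the full answer.

\begin{corollary}\label{quiver}
For eligible $\lambda,\mu$ and large $N$,
$$\Ext^1_{\OLA}(L(\lambda),L(\mu))\simeq
\begin{cases}
\Ext^1_{\cO_N}(L_N(\lambda),L_N(\mu))&\text{if }d(\mu)=d(\lambda),\\
\Hom_{\fs_N}(\fa^{(N)}\otimes L_N(\lambda),L_N(\mu))&\text{if }d(\mu)=d(\lambda)+1,\\
0&\text{otherwise.}
\end{cases}$$
\end{corollary}

\subsection{The Yoneda algebra}
We recall some facts about the BGG category of $\fgl(N)$ from Chuang and Rouquier \cite[Proposition 5.20 and Section 7.4]{CR}. The \emph{content} of a weight $\nu$ is the multiset $\{\nu_i-i\}_{i\leq N}$; contents parametrize central characters. Tensoring with $\CC^N$ is the direct sum of exact functors $\cF_t$, $t\in\CC$, where $\cF_t$ changes one entry $t$ of the content to $t+1$. The functor $\cF_t$ and its adjoint induce a locally finite action of $\fsl(2)$ on the Grothendieck group. Here $\cF_t$ is the lowering operator, and the weight is the number of entries $t$ minus the number of entries $t+1$. The power $\cF_t^r$ is a direct sum of $r!$ copies of a functor $\cF_t^{(r)}$. Finally, if $L$ is simple, then $\cF_t^{(r)}L$ is zero or has a simple head.

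For example, if $\fg=\fgl(\infty)$, the space in the second line of Corollary~\ref{quiver} has dimension at most one. Writing $L_N(\lambda)=L'\boxtimes L''$, it is nonzero exactly when $L_N(\mu)$ is the head of some $\cF_sL'\boxtimes\cF_tL''$.

\begin{lemma}\label{head}
Let $L,L'$ be simple highest weight $\fgl(N)$-modules. Suppose that the content of $L'$ is obtained from that of $L$ by changing $r$ entries $t$ to $t+1$. Let $T$ be a finite-dimensional polynomial module, homogeneous of degree $r$, and let $c$ be the multiplicity of the weight $\varepsilon_1+\dots+\varepsilon_r$ in $T$. Then $\dim\Hom(T\otimes L,L')$ equals $c$ if $L'$ is the head of $\cF_t^{(r)}L$, and equals $0$ otherwise.
\end{lemma}
\begin{proof}
Let $Q$ be the component of $T\otimes L$ with the central character of $L'$. The changes of content caused by the different $\cF_s$ are linearly independent. So the corresponding component of $(\CC^N)^{\otimes r}\otimes L$ is $\cF_t^rL$. By the Krull--Schmidt theorem, $Q$ is a direct sum of copies of $\cF_t^{(r)}L$.

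To count the copies, replace $L$ by a Verma module with the same content. By the same independence, the weights of $T$ which contribute are the sums of $r$ distinct $\varepsilon_i$ taken at positions of content $t$. Each has multiplicity $c$ in $T$ and multiplicity $r!$ in $(\CC^N)^{\otimes r}$. Verma modules span the Grothendieck group, so $[Q]=c\,[\cF_t^{(r)}L]$. The lemma follows.
\end{proof}

The blocks of $\OLA$ are indexed by the cosets of the root lattice in the space of eligible weights \cite[Section 5.5]{PS}.

\begin{theorem}\label{nonkoszul}
For every block of $\OLA$ and every $k\geq2$, the block has simple objects $L(\lambda),L(\mu)$ such that $\Ext^k_{\OLA}(L(\lambda),L(\mu))$ is not spanned by Yoneda products of classes of smaller degree between simple objects. In particular, the Yoneda algebra of the block is not generated by $\Ext^1$, and the block is not Koszul.
\end{theorem}
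\begin{proof}
For $\fgl(\infty)$ put $r_j=j$ and $c_j=j!$. In the other cases put $r_j=2j$ and $c_j=1\cdot3\cdots(2j-1)$. Then $c_j$ counts the ways to divide $I_{r_j}$ into pairs, each pair having one index of each color in the case of $\fgl(\infty)$. So $c_j$ is the multiplicity of the weight $\sum_{i\in I_{r_j}}\varepsilon_i$ in $\bL^j(\fa)$.

Write $r=r_k$. Take an $n$-eligible weight $\lambda^0$ in the given coset, and a large positive integer $t$. Define an $(n+r+1)$-eligible weight $\lambda$ by
$$\lambda_i=\lambda^0_i\ \text{ for }|i|\leq n,\qquad\lambda_i=t+|i|\ \text{ for }n<|i|\leq n+r,$$
choosing the coordinates with $|i|=n+r+1$ so that $\lambda-\lambda^0$ lies in the root lattice of $\fs$. In each color, the content of $\lambda$ has exactly $r$ entries $t$ and no entry $t+1$. Put
$$\mu=\lambda+\sum_{n<|i|\leq n+r}\varepsilon_i.$$
Then $\mu$ lies in the same coset and $d(\mu)=d(\lambda)+k$.

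We take $N$ large. For $\fgl(\infty)$, the functors $\cF_t$ and Lemma~\ref{head} are applied to both colors. The class of $L_N(\lambda)$ is a highest weight vector of weight $r$ for $\fsl(2)$, so $\cF_t^{(r)}L_N(\lambda)\neq0$. The functor $\cF_t^{(r)}$ takes the Verma module of highest weight $\lambda$ to that of highest weight $\mu$. Hence the head of $\cF_t^{(r)}L_N(\lambda)$ is $L_N(\mu)$. By Theorem~\ref{ext} and Lemmas~\ref{finite} and \ref{head},
$$\dim\Ext^k_{\OLA}(L(\lambda),L(\mu))=\dim\Hom_\fs(\bL^k(\fa)\otimes L_\fs(\lambda),L_\fs(\mu))=c_k.$$

Now let $0<j<k$, and suppose that $\Ext^j_{\OLA}(L(\lambda),L(\nu))$ and $\Ext^{k-j}_{\OLA}(L(\nu),L(\mu))$ are both nonzero. Theorem~\ref{ext} gives $d(\nu)-d(\lambda)\leq j$ and $d(\mu)-d(\nu)\leq k-j$. Both must be equalities, and the two groups are
$$\Hom_\fs(\bL^j(\fa)\otimes L_\fs(\lambda),L_\fs(\nu)),\qquad
\Hom_\fs(\bL^{k-j}(\fa)\otimes L_\fs(\nu),L_\fs(\mu)).$$
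If $v$ is a highest weight vector of $L_\fs(\lambda)$, then $\bL^j(\fa)\otimes v$ generates $\bL^j(\fa)\otimes L_\fs(\lambda)$ over $\bar\fn\cap\fs$. So $\nu-\lambda$ is a weight of $\bL^j(\fa)$. Likewise $\mu-\nu$ is a weight of $\bL^{k-j}(\fa)$. These weights have nonnegative integer coordinates. Therefore, in each color, $\nu-\lambda$ is a sum of $r_j$ distinct $\varepsilon_i$ with $n<|i|\leq n+r$.

This leaves finitely many possible $\nu$, so Lemma~\ref{finite} applies to all of them with one $N$. By Lemma~\ref{head}, $L_N(\nu)$ must be the head of $\cF_t^{(r_j)}L_N(\lambda)$. So $\nu$ is determined by $j$, and the two groups have dimensions $c_j$ and $c_{k-j}$. The span of all Yoneda products thus has dimension at most
\[\sum_{j=1}^{k-1}c_jc_{k-j}\leq(k-1)c_{k-1}<c_k.\qedhere\]
\end{proof}

\section{$\OLA$ for $\fo(\infty)$ and for $\fsp(\infty)$}

The Lie algebras $\fo(\infty)$ and $\fsp(\infty)$ have the same category $\cP$. So their categories $\OLA^d$ are equivalent for each $d$, by Corollary~\ref{standard}(a). Their categories of tensor modules are also equivalent \cite{DPS}. Neither equivalence extends to all of $\OLA$.

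\begin{theorem}\label{osp}
The categories $\OLA$ for $\fo(\infty)$ and for $\fsp(\infty)$ are not equivalent.
\end{theorem}
\begin{proof}
Call a simple object $L$ a \emph{source} if $\Ext^1(L',L)\neq0$ implies $\Ext^1(L,L')\neq0$ for every simple $L'$. An equivalence preserves sources. We count them.

By the duality on $\cO_N$, the first line of Corollary~\ref{quiver} is symmetric in $\lambda$ and $\mu$. Extensions between simple objects of different degrees exist in one direction only. By Theorem~\ref{ext}, it follows that $L(\lambda)$ is a source if and only if $\Hom_\fs(\fa\otimes L_\fs(\nu),L_\fs(\lambda))=0$ for all $\nu$. By \eqref{inner} and Lemma~\ref{simples}, this means that $H(\fa,L_\fs(\lambda))=0$. By Proposition~\ref{key} and \eqref{wick} with $k=1$, this in turn means that
\begin{equation}\label{source}
(E_{pb}E_{qc}+\eta E_{qb}E_{pc})x=0
\end{equation}
for all $x\in L_\fs(\lambda)$, all $b,c\in I$, and all sufficiently large distinct $p,q$.

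For $\fo(\infty)$, take $b=c$ in \eqref{source} and apply $E_{bq}E_{bp}$. By \eqref{basic} we get $E_{bb}(E_{bb}-1)x=0$. So all coordinates of $\lambda$ are $0$ or $1$, and there are only countably many sources.

For $\fsp(\infty)$, fix $t\in\CC$. Let $E_{ij}$ act as $\xi_i\,\partial/\partial\xi_j$ on the span of the monomials $\xi_1^{a_1}\xi_2^{a_2}\cdots$ with $\sum_ia_i=t$, where the $a_i$ with $i\geq2$ are nonnegative integers, almost all zero. This module lies in $\cP$ and satisfies \eqref{source} with $\eta=-1$. It contains the highest weight vector $\xi_1^t$, so it has $L_\fs(t\varepsilon_1)$ as a subquotient. Hence every $L(t\varepsilon_1)$ is a source, and there are uncountably many sources.
\end{proof}

\end{document}
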